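\documentclass[twocolumn]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{microtype}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Root-to-Leaf Scheduling by Sorting and Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A write-optimized tree saves IOs by moving messages toward its leaves in batches. Some operations, such as secure deletes, are finished only when their message arrives at a leaf. Chung, Jannen, McCauley, and Simon showed that a backlog of such messages can be scheduled, in $O(n\log n)$ time, with average completion time within a constant factor of optimal.

We give a short, self-contained proof of their theorem. Each edge divides a unit price equally among the messages that must cross it. The algorithm repeatedly delivers the cheaper half of the remaining messages, in left-to-right order, using a list schedule run backward in time. The analysis consists of three elementary lemmas, and it lowers the approximation factor from $114{,}244$ to $12$.
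\end{abstract}

\section{Introduction}

Large dictionaries live on disk, and their running time is measured in IOs. In the disk access machine model~\cite{dam}, one IO transfers $P$ blocks of $B$ items each. Write-optimized dictionaries such as the $B^\varepsilon$-tree~\cite{bf} try to fill these blocks. They encode updates as messages, keep the messages in buffers at the nodes, and flush them from parent to child many at a time.

\paragraph{Root-to-Leaf Operations}
An ordinary insert can sit in a buffer indefinitely. A secure delete cannot, because the data survives until the message reaches its leaf. Chung, Jannen, McCauley, and Simon~\cite{cjms} therefore asked how to flush a given set of messages from the root to their leaves with minimum total completion time. They named this problem \defn{write-optimized root-to-leaf message scheduling (WORMS)}, proved it NP-hard, and gave an $O(1)$-approximation.

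\paragraph{Two Difficulties}
A good schedule must decide which messages go first, although the cost of a message depends on which others travel with it. It must also run $P$ flushes at a time without letting messages pile up in a buffer. We treat these two questions separately, and the first reduces to a sort.

\subsection{Results}

We prove the main theorem of~\cite{cjms} in the following form. The terms are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
For every WORMS instance $(T,M,P,B)$, one can compute in $O(n\log n)$ time a valid schedule whose cost is at most $12$ times the optimum. The bound holds even against schedules that ignore the space requirement.
\end{theorem}

The proof has three ingredients. Lemma~\ref{lem:deliver} delivers any set of messages in a time governed by its size and by the number of edges it uses. Lemma~\ref{lem:price} bounds that number of edges from both sides by prices. Lemma~\ref{lem:lower} turns prices into a lower bound on the optimum. No outside result is needed.

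A footnote of~\cite{cjms} remarks that the result extends to leaves of unequal height when the average target height is $\Omega(h)$. Section~\ref{sec:unequal}, which Theorem~\ref{thm:main} does not depend on, proves this as well. We do not revisit NP-hardness.

\subsection{Related Work}

The only earlier proof we know is that of Chung et al.~\cite{cjms}. It groups messages into packed sets and reduces WORMS to $P|outtree,\allowbreak p_j=1|\sum wC$. It then $4$-approximates that problem through Horn's densest subtrees~\cite{horn} and a fractional objective. Finally, it repairs overfull buffers by building three partial schedules and interleaving them in epochs. The repair loses a factor of $169$ and is invoked twice, for a ratio of $4\cdot169^2$. Our proof uses none of these steps. Its schedule is valid as constructed and is compared directly with the optimum.

Our tools have well-known origins. The prices are the Shapley value for sharing the cost of a tree~\cite{megiddo,fps}. Increasing price is also the order in which weighted round-robin would finish the messages if each edge were a unit job. Lassota et al.~\cite{llms} analyzed that rule for out-forests, and J\"ager and Warode~\cite{jw} proved it $2$-competitive on one machine. Lemmas~\ref{lem:price} and~\ref{lem:lower} are in essence a static version of this bound for trees, proved by pairwise counting as in the classical analysis of round-robin~\cite{mpt}.

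Cutting a traversal into pieces of size $B$ is the tour partitioning of Haimovich and Rinnooy Kan~\cite{hr}. Geometrically scaled rounds are standard for minimum latency problems~\cite{blum}, and list scheduling is due to Graham~\cite{graham}. What we add is their combination, and in particular the observation that a reversed list schedule meets the space requirement by itself.

\section{Preliminaries}\label{sec:prelim}

\subsection{Problem Definition}

We use the model of~\cite{cjms}. We are given a rooted tree $T$, a set $M$ of messages, and positive integers $P$ and $B$. Write $N=|M|$ and $n=N+|T|$. The \defn{height} of a node is its distance from the root, and every leaf has height $h\ge1$. Each message starts at the root and has a \defn{target leaf}.

\paragraph{Flushes}
A \defn{flush} moves up to $B$ messages from a node to one of its children. A schedule performs up to $P$ flushes, on disjoint sets of messages, in each time step $t=1,2,\ldots$. A message flushed from $v$ to $v'$ at step $t$ must be in $v$ at step $t$, and is in $v'$ at step $t+1$.

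\paragraph{Valid Schedules and Cost}
Say that a message \defn{waits} in $v$ at step $t$ if it is in $v$ at both $t$ and $t+1$. The \defn{space requirement} is that at most $B$ messages wait in any internal non-root node at any step. A schedule that brings every message to its target is \defn{overfilling}. It is \defn{valid} if it also meets the space requirement.

Let $c(S,m)$ be the step at which schedule $S$ flushes $m$ into its target. The goal is a valid schedule of minimum \defn{cost} $c(S)=\sum_{m}c(S,m)$.

\subsection{Notation}

The \defn{path} $E(m)$ of a message is the set of edges between the root and its target. For $A\subseteq M$, let $E(A)=\bigcup_{m\in A}E(m)$. For a function $w$ on messages, let $w(A)=\sum_{m\in A}w(m)$. \defn{Left-to-right order} lists messages as their targets appear in a fixed depth-first traversal of $T$. In this order, the messages whose paths contain a given edge are consecutive.

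\section{Using List Scheduling to Deliver a Set}\label{sec:deliver}

In this section we deliver a given set of messages while minding only the time at which the last one arrives. This is where all the buffer constraints are handled.

\begin{lemma}\label{lem:deliver}
Every nonempty set $A\subseteq M$ can be delivered, meeting the space requirement, in a number of steps at most
\[
 D(A):=h+\frac{h|A|}{PB}+\frac{|E(A)|}{P}.
\]
\end{lemma}

\begin{proof}
List $A$ from left to right as $m_1,\ldots,m_q$. Cut the list into \defn{batches} of $B$ consecutive messages, the last possibly smaller. A batch will use one flush for each edge that it needs.

Say that $m_j$ \defn{owns} edge $e$ if it is the first message of its batch whose path contains $e$. The edges that $m_j$ owns are the last $a_j$ edges of its path, for some $0\le a_j\le h$. The first message of each batch owns $h$ edges. Any other $m_j$ owns only edges that are missing from $E(m_{j-1})$, and hence from all earlier paths in the list. At most $q/B$ batches follow the first, so
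\[
 W:=\sum_j a_j\le |E(A)|+hq/B.
\]

\emph{The schedule.}
Regard $m_j$ as a job of length $a_j$. Take the jobs in the order $q,q-1,\ldots,1$, and append each to a least loaded one of $P$ machines. The start times $s_j$ satisfy
\[
 0=s_q\le\cdots\le s_1\le W/P.
\]
Now reverse time by setting $f_j=s_1+h-s_j$. Job $j$ then occupies the steps in $(f_j-a_j,f_j]$, no step is occupied by more than $P$ jobs, and
\[
 h=f_1\le\cdots\le f_q\le h+W/P\le D(A).
\]
Job $j$ spends its steps on the edges that $m_j$ owns, from the top down. That is, if $m_j$ owns the edge $e$ into a node of height $d$, then at step $f_j-h+d$ we flush across $e$ all messages of its batch whose paths contain $e$. Each step has at most $P$ flushes, and each flush has at most $B$ messages.

\emph{Validity.}
Consider a message in the batch $m_x,\ldots,m_y$, and an internal non-root node $v$ of height $d$ on its path. Within this batch, let $m_i$ own the edge on which the message enters $v$, and let $m_j$ own the edge on which it leaves. Then $x\le i\le j\le y$. The message is flushed into $v$ at step $f_i-h+d$, and out of $v$ at step $f_j-h+d+1$, which is strictly later. So each message crosses the edges of its path in order.

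The message waits in $v$ at step $t$ exactly when $f_i<t+h-d\le f_j$, which implies
\begin{equation}\label{eq:wait}
 t+h-d\in(f_x,f_y].
\end{equation}
Since $f$ is nondecreasing, the intervals $(f_x,f_y]$ of different batches are disjoint. Thus all messages waiting in $v$ at step $t$ belong to one batch, and there are at most $B$ of them.
\end{proof}

\section{Solving WORMS}\label{sec:solve}

It remains to choose the sets to which we apply Lemma~\ref{lem:deliver}.

\subsection{Prices}

Let $\lambda(e)$ be the number of messages in $M$ whose paths contain $e$. The \defn{price} of a message is
\[
 p(m)=\sum_{e\in E(m)}\frac1{\lambda(e)}.
\]
The next lemma says that an expensive set uses many edges, while a set of cheap messages uses few.

\begin{lemma}\label{lem:price}
If every message of $A\subseteq M$ has price at most $z\ge0$, then
\[
 p(A)\le |E(A)|\le\sum_{m\in M}\min\{p(m),z\}.
\]
\end{lemma}

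\begin{proof}
Sharing each edge among the messages that use it gives
\[
 |E(A)|=\sum_{m\in M}\ \sum_{e\in E(m)\cap E(A)}\frac1{\lambda(e)}.
\]
The inner sum is at most $p(m)$, with equality for $m\in A$. It is also at most $z$. Indeed, the lowest edge of $E(m)\cap E(A)$, if there is one, lies on the path of some $m'\in A$. All the edges above it lie on that path too, so the inner sum is at most $p(m')$.
\end{proof}

\subsection{Lower Bounds}

\begin{lemma}\label{lem:lower}
Let $w\ge0$ be a function on $M$ such that delivering any $A\subseteq M$ takes at least $w(A)$ flushes. Then every overfilling schedule $S$ satisfies
\[
 \sum_{m,m'\in M}\min\{w(m),w(m')\}\le 2P\,c(S),
\]
where the sum is over all ordered pairs.
\end{lemma}

\begin{proof}
Let $F_m$ be the set of messages that finish no later than $m$. They are delivered by at most $P\,c(S,m)$ flushes, so
\[
 \sum_{m'\in F_m}\min\{w(m),w(m')\}\le w(F_m)\le P\,c(S,m).
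\]
Sum over $m$, and note that every pair satisfies $m'\in F_m$ or $m\in F_{m'}$.
\end{proof}

Delivering $A$ takes at least $h|A|/B$ flushes, and also at least $|E(A)|\ge p(A)$ flushes. So Lemma~\ref{lem:lower} applies both to the constant function $h/B$ and to $p$. Moreover, no message finishes before step $h$. Writing $\Phi=\sum_{m,m'}\min\{p(m),p(m')\}$, we have
\begin{equation}\label{eq:lower}
 Nh\le c(S),\quad \frac{N^2h}{PB}\le2c(S),\quad \frac{\Phi}{P}\le2c(S).
\end{equation}

\subsection{Putting It All Together}

\paragraph{The Algorithm}
Compute the prices once. Then, while messages remain at the root, deliver the cheaper half of them (rounded up) using Lemma~\ref{lem:deliver}.

Formally, number the messages so that $p(m_1)\ge\cdots\ge p(m_N)$, and let $N_k=\lfloor N/2^k\rfloor$. For $k=0,1,\ldots,\lfloor\log_2N\rfloor$, \defn{round} $k$ delivers
\[
 A_k=\{m_i: N_{k+1}<i\le N_k\}.
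\]
Each round starts when the previous one has ended. Between rounds all messages are at the root or at leaves, so the resulting schedule $\hat S$ is valid.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Round $k$ lasts at most $D(A_k)$ steps, and $N_k$ messages are unfinished when it starts. Hence $c(\hat S)\le\sum_kN_kD(A_k)$. Using $\sum_kN_k\le2N-1$ and $\sum_kN_k|A_k|\le N^2$,
\begin{equation}\label{eq:upper}
 c(\hat S)\le(2N-1)h+\frac{N^2h}{PB}+\frac1P\sum_kN_k|E(A_k)|.
\end{equation}

We bound the last sum edge by edge. For $e\in E(M)$, let $r(e)$ be the largest $i$ with $e\in E(m_i)$. Every $m_i\in A_k$ has $i>N_k/2$, so $e\in E(A_k)$ implies $N_k<2r(e)$. The numbers $N_k$ at least halve from round to round, so $e$ contributes less than $4r(e)$ to the sum.

Next, $e$ belongs to $E(\{m_i,\ldots,m_N\})$ for exactly $r(e)$ values of $i$. Therefore
\begin{equation}\label{eq:edges}
\begin{aligned}
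 \sum_kN_k|E(A_k)|&\le4\sum_{e\in E(M)}r(e)\\
 &=4\sum_{i=1}^N|E(\{m_i,\ldots,m_N\})|\le4\Phi,
\end{aligned}
\end{equation}
where the last step is Lemma~\ref{lem:price} with $z=p(m_i)$. By \eqref{eq:lower}, \eqref{eq:upper}, and~\eqref{eq:edges}, every overfilling schedule $S$ satisfies
\[
 c(\hat S)\le(2+2+8)\,c(S)=12\,c(S).
\]

For the running time, two traversals of $T$ give all $\lambda(e)$ and all prices. Sorting gives the sets $A_k$ and their left-to-right orders. In Lemma~\ref{lem:deliver}, if $m_j$ does not start a batch, then $h-a_j$ is the height of the lowest common ancestor of the targets of $m_{j-1}$ and $m_j$. With jump pointers built once, this takes $O(\log n)$ time per message. A heap of $\min\{P,q\}$ machine loads gives each $f_j$ in $O(\log n)$ time. The total is $O(n\log n)$.
\end{proof}

\paragraph{Representation}
A schedule may need $\Theta(n^2)$ flushes (take a path and $B=1$), so any $O(n\log n)$ bound refers to a compact description. Ours gives the start time of each round and its list of triples $(m_j,a_j,f_j)$. Each flush carries an interval of that list, which binary search finds in $O(\log n)$ time.

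Integers of $O(\log n)$ bits suffice for the prices. Before sorting, round each $1/\lambda(e)$ down to a multiple of $1/(4N^2)$. This changes each price by at most $\delta=h/(4N^2)$, so we may take $z=p(m_i)+\delta$ in~\eqref{eq:edges}. The cost bound grows by at most $4N^2\delta/P\le h$, which the term $(2N-1)h$ in~\eqref{eq:upper} absorbs.

\subsection{Leaves of Unequal Height}\label{sec:unequal}

The same rounds work for the extension mentioned in the introduction. Only the delivery step changes.

\begin{proposition}
Suppose that leaves have arbitrary heights up to $h$, and that the average of $|E(m)|$ over $M$ is at least $\alpha h$, where $0<\alpha\le1$. Then an $O(1/\alpha^2)$-approximation can be computed in $O(n\log n)$ time.
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:price} and~\ref{lem:lower} and inequality~\eqref{eq:edges} do not use equal heights. Clearly $\alpha Nh\le c(S)$. Lemma~\ref{lem:lower} with $w(m)=|E(m)|/B$, together with $\min\{x,y\}\ge xy/h$ for $0\le x,y\le h$, gives $\alpha^2N^2h/(PB)\le2c(S)$. So it suffices to deliver any set $A$ in $O(D(A))$ steps.

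Use batches of size $b=\max\{1,\lfloor B/3\rfloor\}\ge B/5$. As before, they need $W\le|E(A)|+5h|A|/B$ flushes in all. The \defn{fork} of a batch is the lowest common ancestor of its targets. We proceed in two phases, each of at most $h+W/P$ steps.

First, cut each path off one edge below the fork, or at the fork if it is a leaf. The shortened paths of a batch have a common length $h'$. Schedule them as in Lemma~\ref{lem:deliver}, with flush times $f_j-h'+d$. A batch does not wait between the root and its fork. It waits in a non-root internal fork at step $t$ only if $t+1\in(f_x,f_y]$, as in~\eqref{eq:wait}, and at most one batch satisfies this at a time. Second, perform the remaining flushes level by level, $P$ at a time.

If $b=1$, no message ever waits in an internal non-root node. Otherwise, consider the batches that visit such a node $v$ and have their fork strictly above $v$. Each contains both messages that visit $v$ and messages that do not. The messages that visit $v$ are consecutive, so there are at most two such batches. Hence at most $3b\le B$ messages wait in $v$. For the same reason the second phase has at most $2|E(A)|$ flushes, so it can be listed in $O(n)$ time in each of the $O(\log n)$ rounds.
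\end{proof}

\section{Conclusion}

A constant approximation for WORMS needs only fixed prices, rounds of halving size, and list scheduling. We have not tried to optimize the factor $12$, and the best achievable factor remains open. The online problem raised in~\cite{cjms} is also left open, since both our prices and our time reversal use advance knowledge of the messages.

\end{document}
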